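\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\En}{En}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Hilbert-type operators with nonnegative kernels]{Hilbert-type operators induced by arbitrary nonnegative kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B35, 42A85, 30H25, 11B30}

\begin{abstract}
We prove that a Hankel matrix $(a_{n+k+1})$ with nonnegative entries is bounded on the Hardy--Littlewood space $HL(p)$, $1<p<\infty$, if and only if
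$$
\sup_{N\in\N}\sum_{m=1}^\infty m^{r-2}\Bigl(\sum_{mN\le t<(m+1)N}a_t\Bigr)^{r}<\infty,\qquad r=\max\{p,p'\}.
$$
No monotonicity or regularity is assumed. More generally, we describe the nonnegative kernels for which Hilbert's inequality with two power weights holds, and the positive measures on $\R^d$ for which the Stein--Weiss inequality
$\||x|^{-\beta}(\mu*f)\|_p\le C\||x|^\alpha f\|_p$ holds, whenever $\alpha p',\beta p\notin\{0,1,\dots,d\}$. The description fails at the values $1,\dots,d$.

We also show that, for symbols with nonnegative Taylor coefficients, the capacitary condition describing the multipliers of weighted Dirichlet spaces reduces to a one-box condition. The proofs rest on an endpoint Wolff inequality for rough kernels, which is obtained by means of additive combinatorics.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$ and $\alpha\in\R$, let $\ell^p_\alpha$ be the space of analytic functions $f(z)=\sum_{k\ge0}\widehat f(k)z^k$ in the unit disc $\D$ with
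$$
\|f\|_{\ell^p_\alpha}^p=\sum_{k=0}^\infty|\widehat f(k)|^p(k+1)^{\alpha p}<\infty,
$$
and write $p'=p/(p-1)$. This scale contains the Hardy--Littlewood spaces $HL(p)=\ell^p_{1-2/p}$. It also contains the weighted Dirichlet spaces $D^2_\tau=\ell^2_{(1-\tau)/2}$, $\tau>-1$, defined by the condition $\int_\D|f'(z)|^2(1-|z|)^\tau dA(z)<\infty$.

A sequence $a=\{a_t\}_{t\ge1}$ of nonnegative numbers induces the Hilbert-type operator
$$
H_a(f)(z)=\sum_{n=0}^\infty\Bigl(\sum_{k=0}^\infty a_{n+k+1}\widehat f(k)\Bigr)z^n .
$$
The Hilbert matrix corresponds to $a_t=1/t$. The norm of $H_a:\ell^p_\alpha\to\ell^p_{-\beta}$ is the best constant in the weighted Hilbert inequality
\begin{equation}\label{eq:hilbert}
\sum_{u,v\ge1}a_{u+v-1}x_uy_v\le C\Bigl(\sum_{u\ge1}u^{\alpha p}x_u^p\Bigr)^{1/p}\Bigl(\sum_{v\ge1}v^{\beta p'}y_v^{p'}\Bigr)^{1/p'},\qquad x_u,y_v\ge0 .
\end{equation}

Such inequalities have been studied since \cite[Chapter~IX]{HLP}, mostly for homogeneous or monotone kernels. In function theory $a$ is usually a moment sequence \cite{GP}. For example, the operator $H_\omega$ of Pel\'aez and de la Rosa \cite{PR} is a diagonal operator times the Hankel matrix of the moments of a radial weight $\omega$. Merch\'an, Pel\'aez and de la Rosa \cite{MPR} proved that a doubling condition and a Muckenhoupt-type condition govern its boundedness on the Hardy space $H^p$, on $HL(p)$ and on related spaces. In these results the regularity of the kernel reduces the problem to Hardy's inequality. The question behind them is which nonnegative kernels satisfy \eqref{eq:hilbert} when no regularity is assumed.

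The classical answer concerns $H^2=\ell^2_0$. Write
$$
a[N,m]=\sum_{mN\le t<(m+1)N}a_t,\qquad N,m\in\N .
$$
By a theorem of C.~Fefferman, see \cite{SS,Bo}, $H_a$ is bounded on $H^2$ if and only if
\begin{equation}\label{eq:feff}
\sup_{N\in\N}\sum_{m=1}^\infty a[N,m]^2<\infty .
\end{equation}
This comes from Nehari's theorem and $H^1$--BMO duality, which also show that \eqref{eq:feff} describes the boundedness on $H^p$, $1<p<\infty$. These tools are not available on sequence spaces with $p\ne2$, see \cite[Remark~3.2]{ALZ}, and on weighted Dirichlet spaces the theory involves capacities \cite{St}. We prove that a condition of Fefferman's type nevertheless decides \eqref{eq:hilbert}. Set
$$
\Phi_a(N)=\frac1{N^{\alpha+\beta}}\left[\Bigl(\sum_{m=1}^\infty\frac{a[N,m]^p}{m^{\beta p}}\Bigr)^{1/p}+\Bigl(\sum_{m=1}^\infty\frac{a[N,m]^{p'}}{m^{\alpha p'}}\Bigr)^{1/p'}\right].
$$

\begin{theorem}\label{th:hankel}
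Let $1<p<\infty$ and $\alpha,\beta\in\R$ with $\alpha p',\beta p\notin\{0,1\}$, and let $a$ be a nonnegative sequence. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $H_a:\ell^p_\alpha\to\ell^p_{-\beta}$ is bounded;
\item[(ii)] $\sup_{N\in\N}\Phi_a(N)<\infty$.
\end{itemize}
Moreover, $\|H_a\|\asymp\sup_N\Phi_a(N)$, with constants depending only on $p,\alpha,\beta$. A bounded $H_a$ is compact if and only if $\Phi_a(N)\to0$ as $N\to\infty$.
\end{theorem}

\begin{corollary}\label{co:HL}
Let $1<p<\infty$ and $r=\max\{p,p'\}$, and let $a$ be a nonnegative sequence. Then $H_a$ is bounded on $HL(p)$ if and only if
$$
\sup_{N\in\N}\sum_{m=1}^\infty m^{r-2}a[N,m]^r<\infty .
$$
\end{corollary}

For decreasing $a$, both this condition and \eqref{eq:feff} mean that $a_t\lesssim1/t$. If instead $a$ is supported on the powers of $2$, they read $\sum_j2^{j(r-2)}a_{2^j}^r<\infty$ and $\sum_ja_{2^j}^2<\infty$. So the agreement between $H^p$ and $HL(p)$ found in \cite{MPR} does not persist for irregular kernels.

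The same method describes the positive convolution operators between power weighted $L^p$-spaces on $\R^d$. Given a positive measure $\mu$, put $Q_{R,m}=R(m+[0,1)^d)$ and
$$
\Psi_\mu(R)=\frac1{R^{\alpha+\beta}}\left[\Bigl(\sum_{m\in\Z^d}\frac{\mu(Q_{R,m})^p}{(1+|m|)^{\beta p}}\Bigr)^{1/p}+\Bigl(\sum_{m\in\Z^d}\frac{\mu(Q_{R,m})^{p'}}{(1+|m|)^{\alpha p'}}\Bigr)^{1/p'}\right].
$$
On $\R^d$ we always use the maximum norm $|\cdot|$.

\begin{theorem}\label{th:SW}
Let $1<p<\infty$ and $\alpha,\beta\in\R$ with $\alpha p',\beta p\notin\{0,1,\dots,d\}$, and let $\mu$ be a locally finite positive Borel measure on $\R^d$. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $\||x|^{-\beta}(\mu*f)\|_{p}\le C\||x|^\alpha f\|_{p}$ for some $C$ and all Borel functions $f\ge0$;
\item[(ii)] $\sup_{R>0}\Psi_\mu(R)<\infty$.
\end{itemize}
The best constant in {\rm(i)} is comparable to the supremum in {\rm(ii)}. On the other hand, if $\alpha p'\in\{1,\dots,d\}$ and $\beta=-\alpha$, then {\rm(ii)} does not imply {\rm(i)}.
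\end{theorem}

For Riesz kernels, (i) is the inequality of Stein and Weiss \cite{StW}. The testing theorems for potential operators in \cite{KS,SaW} allow general weights, but require monotonicity or growth conditions on the kernel. In Theorem~\ref{th:SW} the weights are powers and the kernel is arbitrary. The value $0$, which corresponds to the absence of a weight, is not treated in this paper, and we give no substitute criterion at the other excluded values.

Our next result concerns Carleson measures for $D^2_\tau$, that is, the measures $\mu$ with $D^2_\tau\subset L^2(\mu)$. For $0<\tau<1$, Stegenga \cite{St} described them, and with them the pointwise multipliers of $D^2_\tau$, by a capacitary condition which in general cannot be tested on single Carleson boxes. For the measure $|g'(z)|^2(1-|z|)^\tau dA(z)$ the one-box condition means that $g\in Q_\tau$, that is,
$$
\sup_{w\in\D}\int_\D|g'(z)|^2(1-|\varphi_w(z)|^2)^\tau\,dA(z)<\infty,\qquad\varphi_w(z)=\frac{w-z}{1-\overline wz}.
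$$

\begin{theorem}\label{th:dirichlet}
Let $0<\tau<1$, and let $g$ be analytic in $\D$ with nonnegative Taylor coefficients. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $|g'(z)|^2(1-|z|)^\tau dA(z)$ is a Carleson measure for $D^2_\tau$;
\item[(ii)] $g\in Q_\tau$;
\item[(iii)] $\sup_{N\in\N}\sum_{m\ge1}m^{1-\tau}\,\widehat g[N,m]^2<\infty$.
\end{itemize}
In particular, $g$ is a multiplier of $D^2_\tau$ if and only if $g\in H^\infty\cap Q_\tau$.
\end{theorem}

The functions in $Q_\tau$ with nonnegative coefficients were described by Aulaskari, Stegenga and Xiao \cite{ASX}. The new point is that they satisfy (i).

To state the in\-equal\-ity behind these results, let $\Q_i$, $i\ge0$, be the family of dyadic cubes $Q_{2^i,m}\cap\Z^d$, which we call cubes of generation $i$. Put $B(x,r)=\{y:|y-x|<r\}$. Nonnegative functions on $\Z^d$ are identified with measures. A \emph{gauge} is a positive sequence $\{\kappa_i\}_{i\ge0}$ such that
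\begin{equation}\label{eq:gauge}
2^{\delta_0}\le\frac{\kappa_{i+1}}{\kappa_i}\le2^{\delta_1}\quad\text{for all }i,\qquad\text{where }[\delta_0,\delta_1]\cap\{0,1,\dots,d\}=\emptyset .
\end{equation}

\begin{theorem}\label{th:wolff}
Let $1<p<\infty$ and let $\{\kappa_i\}$ be a gauge. Let $a$ and $f_i$, $i\ge0$, be nonnegative functions on $\Z^d$, with $f_i$ supported in $B(0,2^i)$ and $\|f_i\|_p^p\le\kappa_i^{1-p}$. Then
$$
\Bigl\|a*\sum_{i=0}^\infty f_i\Bigr\|_p^p\le C(p,d,\delta_0,\delta_1)\sum_{i=0}^\infty\kappa_i^{1-p}\sum_{Q\in\Q_i}a(Q)^p .
$$
\end{theorem}

If each $f_i$ is constant on $B(0,2^i)$, this is Wolff's inequality \cite{HW}; see \cite{COV} for general radially decreasing kernels. In Theorem~\ref{th:wolff} only the $L^p$-norm of $f_i$ is controlled, so $a*f_i$ may concentrate on a very thin set. Young's inequality bounds $\|a*f_i\|_p^p$ by the $i$-th term on the right, and the difficulty is to show that the functions $a*f_i$ are essentially disjoint. They need not be so when $a$ lives on a subspace, and this is the source of the excluded integers.

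The proof shows that a large overlap would produce a set which has large additive energy and follows the gauge at many scales. By the Balog--Szemer\'edi--Gowers theorem and a theorem of Sanders, such a set is close to a progression of small rank. But a progression of small rank grows with an integer exponent on each of a few ranges of scales.

The idea that fractional dimension is incompatible with large additive energy is not new. Dyatlov and Zahl \cite{DZ} established it for regular subsets of the line, also through Sanders's work, and Cladek and Tao \cite{CT} did so for regular measures of non-integer dimension in $\R^d$. See also Rossi and Shmerkin \cite{RS}. Those results assume some regularity at every point and scale. Here the measure is arbitrary, and the relevant scales are sparse and depend on the point.

The letters $C,c$ stand for positive constants that may vary from line to line, and $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to such constants. Unless a hypothesis on the kernel is being used, they depend only on the exponents and on $d$.

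Section~\ref{sec:pre} gathers the facts on progressions that we need. Section~\ref{sec:energy} contains the estimates for convolution operators, and Theorem~\ref{th:wolff} is proved in Section~\ref{sec:wolff}. Theorems~\ref{th:hankel} and~\ref{th:dirichlet} and Corollary~\ref{co:HL} are deduced in Section~\ref{sec:hankel}, and Theorem~\ref{th:SW} in Section~\ref{sec:SW}.

\section{Preliminary results}\label{sec:pre}

The additive energy of a finite set $X\subset\Z^d$ is
$$
\En(X)=\#\{(x_1,x_2,x_3,x_4)\in X^4:x_1+x_2=x_3+x_4\}\le(\#X)^3 .
$$
We write $kX$ for the $k$-fold sumset. A \emph{progression of rank $D$} is a set
$$
P=\{\phi(u):u\in\Z^D,\ |u_j|\le M_j\text{ for all }j\},
$$
where $M_j\in\N$, the map $\phi:\R^D\to\R^d$ is linear, $\phi(\Z^D)\subset\Z^d$, and different such $u$ give different points. In particular $P=-P$ and $\#(2P)\le2^D\#P$.

We use two known results, in which $C$ is an absolute constant. The first is the Balog--Szemer\'edi--Gowers theorem combined with the Pl\"unnecke--Ruzsa inequality \cite[Sections~2.5 and~6.5]{TV}. The second is a special case of \cite[Theorem~1.1]{Sa}.

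\begin{lettertheorem}\label{th:BSG}
Let $X\subset\Z^d$ be finite and nonempty, $A\ge3$ and $\En(X)\ge(\#X)^3/A$. Then there is $X'\subset X$ with $\#X'\ge A^{-C}\#X$ and $\#(3X'-2X')\le A^C\#X'$.
\end{lettertheorem}

\begin{lettertheorem}\label{th:sanders}
Let $X\subset\Z^d$ be finite and nonempty, $A\ge3$ and $\#(2X)\le A\#X$. Then $2X-2X$ contains a progression $P$ of rank at most $C\log^CA$ with $\#P\ge\exp(-C\log^CA)\#X$.
\end{lettertheorem}

\begin{lemma}\label{le:freiman}
Under the hypotheses of Theorem~\ref{th:BSG}, there are a progression $P$ of rank at most $C\log^CA$ and $v\in\Z^d$ such that
$$
\#(X\cap(v+P))\ge\exp(-C\log^CA)\max\{\#X,\#P\}.
$$
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:sanders} to the set $X'$ of Theorem~\ref{th:BSG}. The differences $x-y$, with $(x,y)\in X'\times P$, lie in $3X'-2X'$. Hence one of them, say $v$, occurs at least $A^{-C}\#P$ times. Since $\#P\ge\exp(-C\log^CA)\#X$, the lemma follows.
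\end{proof}

The integers enter through the next lemma, which is an exercise in the geometry of numbers.

\begin{lemma}\label{le:lattice}
Let $P\subset\Z^d$ be a progression of rank $D$. Then $(0,\infty)$ can be divided into at most $(D+1)(d+1)$ intervals, for each of which there are $b>0$ and $k\in\{0,1,\dots,d\}$ such that
$$
H^{-1}br^k\le\#(P\cap B(0,r))\le\#(2P\cap B(0,r))\le Hbr^k
$$
on that interval. Here $H=(D+2)^{C(D+1)}$ and $C=C(d)$.
\end{lemma}

\begin{proof}
Consider the positive definite quadratic forms
$$
q_r(u)=\sum_{j=1}^D\frac{u_j^2}{M_j^2}+\frac1{r^2}\sum_{l=1}^d\phi(u)_l^2,
$$
and let $n(r)=\#\{u\in\Z^D:q_r(u)<1\}$. Then
$$
n(r)\le\#(P\cap B(0,r)),\qquad\#(2P\cap B(0,r))\le\#\{u\in\Z^D:q_r(u)\le4D+d\}.
$$
The last set is covered by $(1+6\sqrt{4D+d})^D$ balls of radius $1/3$ for the norm $q_r^{1/2}$. Taking differences, we see that each of these balls contains at most $n(r)$ lattice points. So it suffices to estimate $n(r)$.

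The span $V$ of the points counted by $n(r)$ increases with $r$, so it is constant on each of at most $D+1$ intervals. Fix one of them and let $l=\dim V$. If $l=0$, then $n(r)=1$. Otherwise, normalize the volume on $V$ so that $\Gamma=V\cap\Z^D$ has covolume one, and let $\Omega=\{u\in V:q_r(u)<1\}$. We claim that
$$
2^{-l}\vol\Omega\le n(r)\le(l+1)^l\vol\Omega .
$$
Some translate of $\Omega/2$ contains at least $2^{-l}\vol\Omega$ points of $\Gamma$, and their differences lie in $\Omega$. This gives the first inequality. Next, $\Omega$ contains $l$ independent vectors of $\Gamma$. The half-open parallelepiped $\Pi$ spanned by them has $\Gamma$-translates covering each point of $V$ exactly $\vol\Pi$ times. The translates by points of $\Gamma\cap\Omega$ lie in the dilate of $\Omega$ by $l+1$, which gives the second inequality.

Finally, diagonalize simultaneously on $V$ the two sums defining $q_r$. The second has rank at most $d$, so there are $\sigma_1,\dots,\sigma_d\ge0$ and $b_V>0$, independent of $r$, with
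$$
\vol\Omega=b_V\prod_{j=1}^d\Bigl(1+\frac{\sigma_j^2}{r^2}\Bigr)^{-1/2}\asymp b_V\prod_{j:\,\sigma_j>r}\frac r{\sigma_j}.
$$
Subdividing the interval at the points $\sigma_j$ completes the proof.
\end{proof}

We will also use Schur's test. If a kernel $T(z,y)\ge0$ has row sums $\sum_yT(z,y)\le R$ and column sums $\sum_zT(z,y)\le S$, then
\begin{equation}\label{eq:schur}
\|T\|_{\ell^p\to\ell^p}^p\le R^{p-1}S .
\end{equation}

\section{Additive energy and convolution operators}\label{sec:energy}

In this section $\nu$ is a finitely supported probability measure on $\Z^d$ and $\{\kappa_i\}$ is a gauge. For $Q\in\Q_i$ we write $i(Q)=i$ and $\kappa_Q=\kappa_i$, and $Q^*$ is the union of $Q$ and its $3^d-1$ neighbours in $\Q_i$. The cube of $\Q_i$ containing $x$ is denoted by $K_i(x)$.

\subsection{Sets which follow the gauge at many scales.}

Given $L\ge3$, we say that a dyadic cube $K$ is \emph{$L$-regular} if
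$$
\nu(K)\ge\kappa_K/L\quad\text{and}\quad\nu(K^*)\le L\kappa_K .
$$

\begin{proposition}\label{pr:energy}
There are $c_0>0$ and $N_0$, depending only on $d,\delta_0,\delta_1$, with the following property. Let $N\ge N_0$ and $L=\exp(N^{c_0})$. Let $X$ be the set of points $x$ such that $\{x\}$ is $L$-regular and $x$ belongs to at least $N$ $L$-regular cubes. Then
$$
\En(X)\le L^{-11}\kappa_0^{-3}.
$$
\end{proposition}

\begin{proof}
For arbitrary $L\ge3$ and $N$, we show that $\En(X)>L^{-11}\kappa_0^{-3}$ implies $N\le C\log^CL$. The statement then follows with $c_0=1/(2C)$. In this proof, $\lessapprox$ and $\approx$ denote inequalities up to factors $\exp(C\log^CL)$.

Since $\nu(x)\ge\kappa_0/L$ on $X$, we have $\#X\le L/\kappa_0$. Therefore $\En(X)\ge L^{-14}(\#X)^3$ and $\#X\approx1/\kappa_0$. Lemma~\ref{le:freiman} gives a progression $P$ of rank $D\le C\log^CL$ and a set $Y=X\cap(v+P)$ with $\#Y\approx\#P\approx1/\kappa_0$. The measures
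$$
\sigma=\kappa_0\chi_Y,\qquad\eta=\nu+\kappa_0\chi_{v+2P}
$$
have total masses $\|\sigma\|\approx\|\eta\|\approx1$, and $\sigma\le L\nu$.

There is a point $x\in Y$ such that
\begin{equation}\label{eq:density}
\eta(B(x,r))\lessapprox\sigma(B(x,r))\quad\text{for all }r>0 .
\end{equation}
Indeed, if every point of $Y$ is the centre of a ball $B$ with $\sigma(B)<\e\,\eta(B)$, then Besicovitch's covering theorem gives $\|\sigma\|\le C\e\|\eta\|$. This is false for some $\e\approx1$.

Suppose that $K_i(x)$ is $L$-regular, and put $B=B(x,2^i)$. Since $K_i(x)\subset B\subset K_i(x)^*$, we have $\nu(B)\approx\kappa_i$. By \eqref{eq:density},
$$
\nu(B)\le\eta(B)\lessapprox\sigma(B)\le L\nu(B),
$$
so $\eta(B)\approx\sigma(B)\approx\kappa_i$. Moreover, $x+P\subset v+2P$ and $Y-x\subset2P$. Hence
\begin{equation}\label{eq:growth}
\#(P\cap B(0,2^i))\lessapprox\frac{\kappa_i}{\kappa_0}\lessapprox\#(2P\cap B(0,2^i)),
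\end{equation}
and this holds for at least $N$ values of $i$.

Let $i<j$ be two such values, with $2^i$ and $2^j$ in the same interval of Lemma~\ref{le:lattice}. As $H\approx1$, \eqref{eq:growth} gives $\kappa_j/\kappa_i\approx2^{k(j-i)}$ for some $k\in\{0,\dots,d\}$. On the other hand, \eqref{eq:gauge} gives
$$
|\log_2(\kappa_j/\kappa_i)-k(j-i)|\ge c(j-i).
$$
Thus $j-i\le C\log^CL$. There are at most $(D+1)(d+1)$ intervals, so $N\le C\log^CL$.
\end{proof}

\subsection{Sets on which a convolution cannot concentrate.}

Fix $1<p<\infty$ and put $\gamma=(p-1)/2$. Given $\Lambda\ge1$, a cube $Q\in\Q_i$ is called \emph{$\Lambda$-typical for $\nu$} if
$$
\sum_{K\in\Q_i}\nu(K)^{1+\gamma}\le\Lambda\,\nu(Q)^\gamma .
$$
Since $\sum_{K\in\Q_i}\nu(K^*)^{1+\gamma}\lesssim\sum_{K\in\Q_i}\nu(K)^{1+\gamma}$, Chebyshev's inequality shows that such a cube satisfies
\begin{equation}\label{eq:heavy}
\nu\{x:\nu(K_i(x)^*)>L\,\nu(Q)\}\lesssim\Lambda L^{-\gamma},\qquad L>0 .
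\end{equation}
Also, a translate of any $Q\in\Q_i$ meets at most $2^d$ cubes of $\Q_i$, whence
\begin{equation}\label{eq:light}
\nu\{x\in Q-y:\nu(K_i(x))\le s\}\le2^ds,\qquad y\in\Z^d,\ s>0 .
\end{equation}

In the next two lemmas we estimate the operator $u\mapsto\chi_E\cdot(\nu*u)$. Its kernel $T(z,y)=\chi_E(z)\nu(z-y)$ has row and column sums at most one, and so does every smaller kernel.

\begin{lemma}\label{le:small}
Let $\F$ be a finite family of cubes which are $\Lambda$-typical for $\nu$, and let $E$ be their union. Then, for every $L>0$,
$$
\|\chi_E(\nu*u)\|_p^p\lesssim\Bigl((\Lambda L^{-\gamma})^{p-1}+L\sum_{Q\in\F}\nu(Q)\Bigr)\|u\|_p^p .
$$
\end{lemma}

\begin{proof}
For each $z\in E$ choose $Q=Q(z)\in\F$ containing $z$. Split $T(z,y)$ into two parts, according to whether $\nu(K_{i(Q)}(z-y)^*)>L\nu(Q)$ or not. By \eqref{eq:heavy}, the first part has row sums $\lesssim\Lambda L^{-\gamma}$. By \eqref{eq:light}, the second has column sums at most $2^dL\sum_{Q\in\F}\nu(Q)$. Now apply \eqref{eq:schur}.
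\end{proof}

\begin{lemma}\label{le:deep}
Let $\F$ be a finite family of cubes which are $\Lambda$-typical for $\nu$. Assume that, for some $s>0$,
$$
s\kappa_Q\le\nu(Q)\le2s\kappa_Q,\qquad Q\in\F .
$$
Let $N\in\N$, and let $E$ be the set of points belonging to at least $N$ cubes of $\F$. Then
$$
\|\chi_E(\nu*u)\|_p^p\lesssim\Lambda\exp(-N^c)\|u\|_p^p,
$$
with constants depending only on $p,d,\delta_0,\delta_1$.
\end{lemma}

\begin{proof}
Since $\{s\kappa_i\}$ also satisfies \eqref{eq:gauge}, we may assume that $s=1$. We may also assume that $N\ge N_0$, and we put $L=\exp(N^{c_0})$.

Discard the cubes of $\F$ which are contained in more than $N$ members of $\F$, themselves included. This does not change $E$. Now every point lies in at most $N$ cubes, so
\begin{equation}\label{eq:packing}
\sum_{Q\in\F}\kappa_Q\le\sum_{Q\in\F}\nu(Q)\le N .
\end{equation}
Each $z\in E$ lies in exactly $N$ cubes of $\F$. Let $b(z)$ be the generation of the smallest one.

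{\bf First Step.} We restrict $\nu$ to regular cubes. Let $X_b$ be the union of the $L$-regular cubes of generation $b$ which are contained in at least $N$ $L$-regular cubes, and let $\sigma_b=\nu\chi_{X_b}$. Then $T\le T_1+T_2+T_3$, where:
\begin{itemize}
\item $T_1$ is the part of $T$ where $\nu(K_{i(Q)}(z-y)^*)>L\kappa_Q$ for some $Q\in\F$ containing $z$;
\item $T_2$ is the part of $T$ where $\nu(K_{i(Q)}(z-y))<\kappa_Q/L$ for some $Q\in\F$ containing $z$;
\item $T_3(z,y)=\chi_E(z)\sigma_{b(z)}(z-y)$.
\end{itemize}
By \eqref{eq:heavy}, $T_1$ has row sums $\lesssim N\Lambda L^{-\gamma}$. By \eqref{eq:light} and \eqref{eq:packing}, $T_2$ has column sums $\lesssim N/L$. Writing $\|\cdot\|$ for the operator norm on $\ell^2$, we get
\begin{equation}\label{eq:T12}
\|T_1\|^2+\|T_2\|^2\lesssim N\Lambda L^{-\gamma}+N/L .
\end{equation}

{\bf Second Step.} Fix $Q\in\F$ and let $b=i(Q)$. Let $\rho_b$ be the restriction of $\nu$ to the cubes $K\in\Q_b$ with $\nu(K)\le L\kappa_b$. By \eqref{eq:heavy},
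\begin{equation}\label{eq:rho}
(\nu-\rho_b)(\Z^d)\lesssim\Lambda L^{-\gamma}.
\end{equation}
Write $\widetilde\rho(x)=\rho(-x)$. We claim that
\begin{equation}\label{eq:flat}
(\sigma_b*\widetilde\rho_b*\rho_b)(Q-y)\lesssim\kappa_Q/L,\qquad y\in\Z^d .
\end{equation}

Let $\sigma$, $\rho$ and $X$ be the images of $\sigma_b$, $\rho_b$ and $X_b$ under the map $x\mapsto x'=\lfloor2^{-b}x\rfloor$. Proposition~\ref{pr:energy}, applied to the image of $\nu$ and to the gauge $\{\kappa_{b+i}\}_{i\ge0}$, gives $\En(X)\le L^{-11}\kappa_b^{-3}$. Since $\sigma\le L\kappa_b\chi_X$, $\rho\le L\kappa_b$ and $\rho(\Z^d)\le1$, the Fourier series of these measures satisfy
$$
\|\widehat\sigma\|_4^4\le(L\kappa_b)^4\En(X)\le L^{-7}\kappa_b,\qquad
\|\widehat\rho\|_4^4\le\|\widehat\rho\|_2^2\le L\kappa_b .
$$
By H\"older's inequality,
$$
\|\sigma*\widetilde\rho*\rho\|_\infty\le\|\widehat\sigma\|_4\|\widehat\rho\|_4\|\widehat\rho\|_2\le\kappa_b/L .
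$$
If $x_1-x_2+x_3\in Q-y$, then $x_1'-x_2'+x_3'$ takes one of at most $C(d)$ values. This proves \eqref{eq:flat}.

{\bf Third Step.} The kernel $T_3$ is dominated by that of convolution with $\nu$. Hence the kernel of $T_3T_3^*T_3$ is at most
$$
\chi_E(z)(\sigma_b*\widetilde\rho_b*\rho_b)(z-y)+\chi_E(z)\bigl(\sigma_b*(\widetilde\nu*\nu-\widetilde\rho_b*\rho_b)\bigr)(z-y),\qquad b=b(z).
$$
Both terms lie between $0$ and $(\nu*\widetilde\nu*\nu)(z-y)$, so their row and column sums are at most one. By \eqref{eq:flat} and \eqref{eq:packing}, the first has column sums $\lesssim N/L$. By \eqref{eq:rho}, the second has row sums $\lesssim\Lambda L^{-\gamma}$. Therefore
$$
\|T_3\|^6=\|T_3T_3^*T_3\|^2\lesssim N/L+\Lambda L^{-\gamma}.
$$
Together with \eqref{eq:T12}, this gives $\|T\|^2\lesssim N\Lambda L^{-c}$. Finally, $T$ is a contraction on $\ell^1$ and on $\ell^\infty$, so the Riesz--Thorin theorem yields
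$$
\|T\|_{\ell^p\to\ell^p}^p\le\|T\|^{2\min\{1,p-1\}}\lesssim N\Lambda\exp(-cN^{c_0}).
$$
The lemma follows, with any exponent smaller than $c_0$.
\end{proof}

\section{A Wolff inequality for rough kernels}\label{sec:wolff}

\subsection{The dyadic inequality.}

Let $a\ge0$ be finitely supported on $\Z^d$, let $\ell\in\N$, and let $\Q$ be the finite family of dyadic cubes $Q$ with $i(Q)\le\ell$ and $a(Q)>0$. For $Q\in\Q$ set
$$
\nu_Q=\frac{a\chi_Q}{a(Q)},\qquad e_Q=\kappa_Q^{1-p}a(Q)^p,\qquad\text{and let}\quad W=\sum_{Q\in\Q}e_Q .
$$

\begin{proposition}\label{pr:dyadic}
For each $Q\in\Q$, let $u_Q\ge0$ satisfy $\|u_Q\|_p^p\le e_Q$, and let $F_Q=\chi_Q\cdot(\nu_Q*u_Q)$. Then
$$
\Bigl\|\sum_{Q\in\Q}F_Q\Bigr\|_p^p\le C(p,d,\delta_0,\delta_1)\,W .
$$
\end{proposition}

\begin{proof}
Let $G_m(z)$ be the $m$-th largest of the numbers $F_Q(z)$, with $G_m=0$ if $m>\#\Q$. Since
$$
\sum_{Q\in\Q}F_Q=\sum_{m\ge1}G_m\le\sum_{N\ge1}(2N+1)G_{N^2},
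$$
it suffices to prove that
\begin{equation}\label{eq:goal}
\|G_{N^2}\|_p^p\lesssim N^{-4p}W,\qquad N\in\N .
\end{equation}
Fix $N$ and put $\Lambda=N^{2p}$. All cubes below belong to $\Q$. Note that $\|F_Q\|_p^p\le e_Q$.

{\bf First Step.} Call $Q$ \emph{good} if it is $\Lambda$-typical for $\nu_I$ for every $I\supset Q$, and \emph{bad} otherwise. We show that
\begin{equation}\label{eq:bad}
\sum_{Q\text{ bad}}e_Q\le4\Lambda^{-2}W .
\end{equation}
Fix a generation $i$ and let $h=\sum_{K\in\Q_i}a(K)^\gamma\chi_K$. If $Q\in\Q_i$ is bad, there is $I\supset Q$ with
$$
\frac1{a(I)}\int_Ih\,da>\Lambda a(Q)^\gamma .
$$
Thus $Mh>\Lambda h$ on $Q$, where $M$ is the dyadic maximal operator with respect to $a$. As $1+2\gamma=p$, Doob's inequality gives
$$
\sum_{Q\in\Q_i\text{ bad}}a(Q)^p\le\Lambda^{-2}\int(Mh)^2\,da\le4\Lambda^{-2}\sum_{K\in\Q_i}a(K)^p .
$$
Multiplying by $\kappa_i^{1-p}$ and summing in $i$, we obtain \eqref{eq:bad}.

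{\bf Second Step.} We bound $G_{N^2}$ pointwise. Say that $Q$ has \emph{level} $k\in\Z$ if $2^k\le a(Q)/\kappa_Q<2^{k+1}$. In that case
\begin{equation}\label{eq:level}
e_Q\asymp2^{k(p-1)}a(Q).
\end{equation}
For a good cube $I$ of level $k$ we define:
\begin{itemize}
\item $E_I$, the set of points which, for some $j\ge0$, lie in at least $N+j$ good subcubes of $I$ of level $k-j$;
\item $\mathcal L_I$, the family of good $J\subset I$ which have level $k-j$ for some $j\ge N$, and are contained in fewer than $N+j$ good subcubes of $I$ of level $k-j$;
\item $\mathcal U_I$, the family of good $J\subset I$ which have level at least $k+N$, and are contained in fewer than $N$ good subcubes of $I$ of level $k$.
\end{itemize}
Here inclusions need not be strict. Let $U_I$ be the union of the cubes in $\mathcal U_I$. We claim that
\begin{equation}\label{eq:pointwise}
G_{N^2}^p\le\sum_{Q\text{ bad}}F_Q^p+\sum_{I\text{ good}}\Bigl(\chi_{E_I}F_I^p+\sum_{J\in\mathcal L_I}F_J^p+\chi_{U_I}F_I^p\Bigr).
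\end{equation}

Suppose that $G_{N^2}(z)>0$, and choose $N^2$ cubes $Q$ with $F_Q(z)\ge G_{N^2}(z)$. They contain $z$, so they are nested. If one of them is bad, or if $z\in E_I$ for one of them, then \eqref{eq:pointwise} holds at $z$. Otherwise, fewer than $N$ of them have any given level, because $z\notin E_I$ for the largest one $I$ of that level. So more than $N$ levels occur, and two of the chosen cubes, $J\subset I$, have levels differing by at least $N$. Since $z\in J$ and $z\notin E_I$, we have $J\in\mathcal L_I$ if $J$ has the lower level, and $J\in\mathcal U_I$ if it has the higher one. This proves \eqref{eq:pointwise}.

{\bf Third Step.} We estimate the three terms in parentheses in \eqref{eq:pointwise}. Let $I$ be good, of level $k$. For each $j\ge0$, Lemma~\ref{le:deep} applies to $\nu_I$ and the good subcubes of $I$ of level $k-j$, with $s=2^{k-j}/a(I)$. Hence
\begin{equation}\label{eq:E}
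\|\chi_{E_I}F_I\|_p^p\lesssim\Lambda\,e_I\sum_{j\ge0}\exp(-(N+j)^c).
\end{equation}

No point lies in $N+j$ cubes of $\mathcal L_I$ of level $k-j$, since the smallest of them would be contained in all the others. So, by \eqref{eq:level},
\begin{equation}\label{eq:L}
\sum_{J\in\mathcal L_I}\|F_J\|_p^p\lesssim\sum_{j\ge N}(N+j)2^{(k-j)(p-1)}a(I)\lesssim N2^{-2\gamma N}e_I .
\end{equation}

Finally, given a cube $J$ and a level, fewer than $N$ cubes $I$ of that level satisfy $J\in\mathcal U_I$, as is seen by considering the largest one. If the level of $J$ exceeds that of $I$ by $j$, then \eqref{eq:level} gives $e_I\nu_I(J)\asymp2^{-j(p-1)}e_J$. Therefore
$$
\sum_{I\text{ good}}e_I\sum_{J\in\mathcal U_I}\nu_I(J)\lesssim\sum_Je_J\sum_{j\ge N}N2^{-j(p-1)}\lesssim N2^{-2\gamma N}W .
$$
Lemma~\ref{le:small}, applied to each $\nu_I$ with $L=2^{\gamma N}$, now yields
\begin{equation}\label{eq:U}
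\sum_{I\text{ good}}\|\chi_{U_I}F_I\|_p^p\lesssim\bigl((\Lambda2^{-\gamma^2N})^{p-1}+N2^{-\gamma N}\bigr)W .
\end{equation}

Since $\Lambda=N^{2p}$, the factors in \eqref{eq:E}, \eqref{eq:L} and \eqref{eq:U} decay faster than any power of $N$. Combining these estimates with \eqref{eq:bad} and \eqref{eq:pointwise}, we obtain \eqref{eq:goal}.
\end{proof}

\subsection{Convolution inequalities on $\Z^d$.}

\begin{proof}[Proof of Theorem~\ref{th:wolff}]
By monotone convergence, we may assume that $a$ is finitely supported and that $f_i=0$ for $i\ge\ell$. Let $v$ be uniformly distributed in $[0,2^\ell)^d\cap\Z^d$, and put $a^v=a(\cdot-v)$. If $|z-x|<2^i$ and $i<\ell$, then $x+v$ and $z+v$ lie in the same cube of $\Q_{i+1}$ with probability at least $2^{-d}$. Hence
$$
\sum_{i<\ell}(a*f_i)(z)\le2^d\,\mathbb E_v\sum_{i<\ell}\ \sum_{Q\in\Q_{i+1}}\chi_Q(z+v)\bigl((a^v\chi_Q)*f_i\bigr)(z+v).
$$
Apply Minkowski's inequality and then Proposition~\ref{pr:dyadic} to $a^v$. We take $u_Q=c\,a^v(Q)f_i$ for $Q\in\Q_{i+1}$, which is allowed because $\kappa_{i+1}\asymp\kappa_i$, and $u_Q=0$ for $Q\in\Q_0$. Since
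$$
\sum_{Q\in\Q_i}a^v(Q)^p\le2^{dp}\sum_{Q\in\Q_i}a(Q)^p,
$$
the theorem follows.
\end{proof}

\begin{corollary}\label{co:conv}
Let $1<p<\infty$ and $s>0$ with $sp'\notin\{1,\dots,d\}$. If $a\ge0$ on $\Z^d$ satisfies $\sum_{Q\in\Q_i}a(Q)^p\le2^{isp}$ for all $i\ge0$, then
$$
\|a*f\|_p\le C(p,s,d)\,\|(1+|y|)^sf\|_p .
$$
\end{corollary}

\begin{proof}
We may assume that $f\ge0$ and $\|(1+|y|)^sf\|_p=1$. Let $f_0=f\chi_{\{0\}}$ and $f_i=f\chi_{\{2^{i-1}\le|y|<2^i\}}$ for $i\ge1$. Choose $\e>0$ so that $[(s-\e)p',(s+\e)p']$ does not meet $\{0,\dots,d\}$, and put
$$
b_i=\sup_{j\ge0}2^{-\e|i-j|}2^{js}\|f_j\|_p,\qquad\kappa_i=(2^{is}/b_i)^{p'} .
$$
Then $\sum_ib_i^p\lesssim1$ and $2^{-\e}\le b_{i+1}/b_i\le2^\e$, so $\{\kappa_i\}$ is a gauge. Moreover, $\|f_i\|_p^p\le2^{-isp}b_i^p=\kappa_i^{1-p}$. Theorem~\ref{th:wolff} gives $\|a*f\|_p^p\lesssim\sum_ib_i^p\lesssim1$.
\end{proof}

For $d=1$ we will use the following observation. If $s>0$ and a sequence $b\ge0$, supported on $\N$, satisfies
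\begin{equation}\label{eq:blocks}
\sum_{m\ge1}b[N,m]^p\lesssim N^{sp},\qquad N\in\N,
\end{equation}
then a constant multiple of $b$ satisfies the hypothesis on the cubes in Corollary~\ref{co:conv}. Indeed, the only missing interval has mass $b([0,2^i))=\sum_{j<i}b[2^j,1]\lesssim2^{is}$.

\section{Hilbert-type operators acting on $\ell^p_\alpha$-spaces}\label{sec:hankel}

Both \eqref{eq:hilbert} and $\Phi_a$ are unchanged when $(p,\alpha,\beta)$ is replaced by $(p',\beta,\alpha)$.

\subsection{Necessity part of Theorem~\ref{th:hankel}.}

Fix $N$, put $h=\lceil N/4\rceil$ and let $x=\chi_{[h,2N]}$, so that $\sum_uu^{\alpha p}x_u^p\asymp N^{\alpha p+1}$. For $m\in\N$, consider the $h$ integers $v$ with
$$
mN-2h+2\le v\le mN-h+1 .
$$
They lie in $(mN-N/2,mN]$. For each of them, and each $t\in[mN,(m+1)N)$, we have $t+1-v\in[h,2N]$. Thus $\sum_ua_{u+v-1}x_u\ge a[N,m]$, and
$$
h\sum_{m\ge1}(mN)^{-\beta p}a[N,m]^p\lesssim\|H_a\|^pN^{\alpha p+1}.
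$$
This bounds the first term of $\Phi_a(N)$ by a multiple of $\|H_a\|$. The second is bounded by symmetry.

\subsection{Sufficiency part of Theorem~\ref{th:hankel}.}

Assume that $\sup_N\Phi_a(N)\le1$. By symmetry, it is enough to estimate the terms of \eqref{eq:hilbert} with $u\le v$, for which $v\le u+v-1<2v$. Put $b_t=t^{-\beta}a_t$ for $t\ge1$ and $b_t=0$ otherwise. Then $b$ satisfies \eqref{eq:blocks} with $s=\alpha$, and by H\"older's inequality it suffices to show that
\begin{equation}\label{eq:column}
\sum_{v\ge1}\Bigl(\sum_{u\le v}b_{u+v-1}x_u\Bigr)^p\lesssim\sum_{u\ge1}u^{\alpha p}x_u^p .
\end{equation}

If $\alpha>0$, define $f(1-u)=x_u$ for $u\ge1$, and $f=0$ on $\N$. The left-hand side of \eqref{eq:column} is at most $\|b*f\|_p^p$. Since $\alpha p'\ne1$, Corollary~\ref{co:conv} gives \eqref{eq:column}.

If $\alpha<0$, consider the terms with $2^j\le v<2^{j+1}$. They involve only $b_t$ with $2^j\le t<2^{j+2}$, whose sum is $\lesssim2^{j\alpha}$. By Young's inequality, the left-hand side of \eqref{eq:column} is
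$$
\lesssim\sum_{j\ge0}2^{j\alpha p}\sum_{u<2^{j+1}}x_u^p\lesssim\sum_{u\ge1}u^{\alpha p}x_u^p .
$$

\subsection{Compactness.}

Let $H_a$ be bounded and put $a^M=a\chi_{[M,\infty)}$. The operator $H_a-H_{a^M}$ has finite rank, so $H_a$ is compact if $\|H_{a^M}\|\to0$. Conversely, let $P_M$ be the projection onto the first $M$ coefficients. If $H_a$ is compact, then $\|H_a-P_MH_aP_M\|\to0$. As $0\le H_{a^{2M}}\le H_a-P_MH_aP_M$ entrywise, it follows that $\|H_{a^M}\|\to0$.

By the norm estimate, compactness is therefore equivalent to $\sup_N\Phi_{a^M}(N)\to0$. Now $\Phi_{a^M}(N)\le\Phi_a(N)$, with equality for $N\ge M$, and $\Phi_{a^M}(N)\to0$ as $M\to\infty$ for each fixed $N$. Hence
$$
\lim_{M\to\infty}\sup_N\Phi_{a^M}(N)=\limsup_{N\to\infty}\Phi_a(N),
$$
and the proof of Theorem~\ref{th:hankel} is complete. \qed

\medskip
The value $\alpha p'=1$ has to be excluded. Take $\alpha=-\beta=1/p'$ and $a_t=t^{-1}\log^{-\theta}(t+1)$, with $1/p<\theta<1$. Then $\Phi_a$ is bounded. However, testing on $x_u=u^{-1}\chi_{[1,N]}(u)$ and summing over $v\ge N$ gives $\|H_a\|\gtrsim\log^{1-\theta}N$ for all $N\ge2$.

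\subsection{Hardy--Littlewood and Dirichlet spaces.}

\begin{proof}[Proof of Corollary~\ref{co:HL}]
For $p=2$ this is \eqref{eq:feff}. Otherwise, Theorem~\ref{th:hankel} applies with $\alpha=-\beta=1-2/p$, because $\alpha p'=2-p'$ and $\beta p=2-p$. It shows that $H_a$ is bounded if and only if $\sum_mm^{q-2}a[N,m]^q$ is bounded in $N$ for both $q=r$ and $q=r'$. The condition for $r$ implies that $\sup_Na[N,1]<\infty$. This implies the condition for $r'<2$, since
\[
\sum_{m\ge1}m^{r'-2}a[N,m]^{r'}\le\sum_{j\ge0}2^{j(r'-2)}a[2^jN,1]^{r'} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dirichlet}]
By Parseval's identity,
\begin{equation}\label{eq:parseval}
\int_\D|f(z)g'(z)|^2(1-|z|)^\tau dA(z)\asymp\sum_{n\ge1}n^{-1-\tau}\Bigl|\sum_{t=1}^nt\,\widehat g(t)\widehat f(n-t)\Bigr|^2 .
\end{equation}

(i)$\Rightarrow$(ii). The functions $f_w(z)=(1-|w|^2)^{\tau/2}(1-\overline wz)^{-\tau}$, $w\in\D$, are uniformly bounded in $D^2_\tau$, and $|f_w(z)|^2(1-|z|^2)^\tau=(1-|\varphi_w(z)|^2)^\tau$.

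(ii)$\Rightarrow$(iii). Let $f(z)=\sum_{k<2N}z^k$ and $w=1-1/(2N)$. Then $|f(z)|\lesssim|1-wz|^{-1}\le2N$, so
$$
|f(z)|^2(1-|z|)^\tau\lesssim N^{2-\tau}(1-|\varphi_w(z)|^2)^\tau .
$$
Hence both sides of \eqref{eq:parseval} are $\lesssim N^{2-\tau}$. For $(m+1)N\le n<(m+2)N$, the inner sum is at least $mN\,\widehat g[N,m]$. This gives (iii).

(iii)$\Rightarrow$(i). Put $s=(1-\tau)/2$ and $b_t=t^s\widehat g(t)$ for $t\ge1$. By (iii), $b$ satisfies \eqref{eq:blocks} with $p=2$. The right-hand side of \eqref{eq:parseval} is at most $\|b*|\widehat f|\|_2^2$. Since $0<2s<1$, Corollary~\ref{co:conv} bounds it by a multiple of $\|f\|_{\ell^2_s}^2$, which is (i).

Finally, multipliers of $D^2_\tau$ are bounded functions, and $(gf)'=g'f+gf'$. So $g$ is a multiplier if and only if $g\in H^\infty$ and (i) holds.
\end{proof}

\section{Stein--Weiss inequalities for positive measures}\label{sec:SW}

\begin{proof}[Proof of Theorem~\ref{th:SW}]
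By duality and reflection, (i) is equivalent to
\begin{equation}\label{eq:SW}
\iint f(y)g(t-y)\,dy\,d\mu(t)\le C\||y|^\alpha f\|_p\||x|^\beta g\|_{p'},\qquad f,g\ge0 .
\end{equation}
This inequality and $\Psi_\mu$ are unchanged when $(p,\alpha,\beta)$ is replaced by $(p',\beta,\alpha)$.

{\bf (i)$\Rightarrow$(ii).} Let $f=\chi_{\{2R<|y|<4R\}}$. For $m\in\Z^d$, put $m'=m+(3,0,\dots,0)$ if $m_1\ge0$, and $m'=m-(3,0,\dots,0)$ otherwise. The cubes $Q_{R,m'}$ are disjoint, and on $Q_{R,m'}$ we have $\mu*f\ge\mu(Q_{R,m})$ and $|x|\asymp R(1+|m|)$. So (i) bounds the first term of $\Psi_\mu(R)$, and the second follows by symmetry.

{\bf (ii)$\Rightarrow$(i).} Assume that $\Psi_\mu\le1$. Write $x=t-y$ and $A_j=\{w\in\R^d:2^j\le|w|<2^{j+1}\}$, $j\in\Z$. By symmetry, we only need to estimate the part of \eqref{eq:SW} where $|y|\le|x|$.

Consider first the region $|t|\le|x|/2$. If $x\in A_j$, then $y\in A_{j-1}\cup A_j$ and $|t|<2^j$. Since $\mu(B(0,2^j))\lesssim2^{j(\alpha+\beta)}$, this region contributes
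$$
\lesssim\sum_j2^{j\alpha}\|f\chi_{A_{j-1}\cup A_j}\|_p\,2^{j\beta}\|g\chi_{A_j}\|_{p'}\lesssim\||y|^\alpha f\|_p\||x|^\beta g\|_{p'} .
$$

In the remaining region $|x|/2<|t|\le2|x|$. So, at the cost of a constant, we may replace $g$ by $h=|x|^\beta g$, and $\mu$ by the measure $d\lambda=|t|^{-\beta}d\mu$ on $\R^d\setminus\{0\}$. Note that $\lambda(A_j)\lesssim2^{j\alpha}$. If $\alpha<0$, the contribution is
$$
\lesssim\sum_j2^{j\alpha}\|f\chi_{B(0,2^{j+2})}\|_p\|h\chi_{A_{j-1}\cup A_j\cup A_{j+1}}\|_{p'}\lesssim\||y|^\alpha f\|_p\|h\|_{p'} .
$$

Now let $\alpha>0$. Then
\begin{equation}\label{eq:lambda}
\sum_{m\in\Z^d}\lambda(Q_{R,m})^p\lesssim R^{\alpha p},\qquad R>0 .
\end{equation}
For the cubes whose closure avoids the origin this follows from $\Psi_\mu(R)\le1$. For the other $2^d$ cubes it follows by summing the bounds for $\lambda(A_j)$. It remains to deduce from \eqref{eq:lambda} that
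$$
\int f*h\,d\lambda\lesssim\||y|^\alpha f\|_p\|h\|_{p'} .
$$
By monotone convergence we may assume that $f$ vanishes near the origin. Both the hypothesis and the conclusion are invariant under the dilations $\lambda(\cdot)\mapsto R^{-\alpha}\lambda(R\,\cdot)$, so we may assume that $f$ vanishes on $B(0,1)$. For $m\in\Z^d$ put
$$
a(m)=\lambda(Q_{1,m}),\qquad f_0(m)=\|f\chi_{Q_{1,m}}\|_p,\qquad h_0(m)=\|h\chi_{Q_{1,m}}\|_{p'} .
$$
By H\"older's inequality, $f*h\le\sum_{v\in\{0,1\}^d}(f_0*h_0)(m-v)$ on $Q_{1,m}$. Hence \eqref{eq:lambda} and Corollary~\ref{co:conv} give
$$
\int f*h\,d\lambda\le2^d\|a*\widetilde f_0\|_p\|h_0\|_{p'}\lesssim\|(1+|m|)^\alpha f_0\|_p\|h\|_{p'}\lesssim\||y|^\alpha f\|_p\|h\|_{p'} .
$$

{\bf The exceptional exponents.} Let $\alpha p'=k\in\{1,\dots,d\}$ and $\beta=-\alpha$. Write $y=(y',y'')\in\R^k\times\R^{d-k}$, and let $\mu$ be $k$-dimensional Lebesgue measure on $[3,4]^k\times\{0\}$. For $R\le1$, the two terms of $\Psi_\mu(R)$ are $\lesssim R^{k/p'-\alpha}=1$ and $\lesssim R^{k/p+\alpha}\le1$, respectively. For $R>1$ they are clearly bounded. So (ii) holds.

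For $0<\e<1/2$, let
$$
f(y)=|y'|^{-k}\chi_{\{\e<|y'|<1,\ |y''|<\e\}}(y),\qquad g=\chi_{[2,5]^k\times(-\e,\e)^{d-k}} .
$$
The left-hand side of \eqref{eq:SW} is comparable to $\e^{d-k}\log(1/\e)$, while the product of the two norms is comparable to $\e^{d-k}\log^{1/p}(1/\e)$. Letting $\e\to0$ shows that (i) fails.
\end{proof}

\end{document}
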